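\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zp}{\mathcal{Z}_p}
\newcommand{\la}{\lambda}
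\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ind}{ind}

\begin{document}
\title[Harish-Chandra Modules in Prime Characteristic]
{Simple Harish-Chandra Modules for Symmetric Pairs in Prime Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the simple $(\g,K)$-modules for all symmetric pairs
$(G,K)$ over an algebraically closed field of characteristic $p>2$.
The connected reductive group $G$ is arbitrary, and $p$ may be bad.
The parameters are a semisimple $p$-character $\chi$ vanishing on
$\Lie K$ and a finite-dimensional simple module for the centralizer
pair $(\g^\chi,K^\chi)$. Under the standard hypotheses on $G$, every
simple module is parabolically induced from a finite-dimensional one.
\end{abstract}

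\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Let $G$ be a connected reductive group with Lie algebra $\g$, and let
$K$ be an open subgroup of the fixed point group of an involution of
$G$. Over $\mathbb C$, Harish-Chandra's work reduces the admissible
representations of real reductive groups to $(\g,K)$-modules, and the
simple ones were classified by Langlands \cite{La}.

The definition of a $(\g,K)$-module makes sense in characteristic
$p>0$, where it combines two classical subjects. One is the theory of
rational modules of algebraic groups \cite{Jan3}. The other is the
theory of $\g$-modules with a $p$-character, due to Kac--Weisfeiler
\cite{KW1, KW2} and Friedlander--Parshall \cite{FP} (see \cite{Jan1}
for a survey). The most studied case is that of Harish-Chandra
bimodules, where $G=G_0\times G_0$ and $K$ is the diagonal. These were
used by Bezrukavnikov and Riche \cite{BR} to construct the Hecke action
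on the principal block of $G_0$.

\subsection{}
Groves, Topley and Westaway \cite{GTW} recently classified the simple
Harish-Chandra bimodules when $G_0$ satisfies the standard hypotheses,
which include that $p$ is good. They also described the simple
$(\g,K)$-modules with zero $p$-character. They left the classification
for general symmetric pairs to future work, and pointed out that their
methods should extend to it.

In this paper we solve this classification problem for every connected
reductive group and every odd prime. Write $\g=\fk\oplus\p$ for the
eigenspace decomposition of the involution, and identify $\p^*$ with
the annihilator of $\fk$. Our main result (Theorem~\ref{th:main}) says
that {\em the simple $(\g,K)$-modules are parametrized by the pairs
$(\chi,N)$, where $\chi$ runs over representatives of the semisimple
$K$-orbits in $\p^*$, and $N$ runs over the simple
$(\g^\chi,K^\chi)$-modules with $p$-character $\chi$.} The modules $N$
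are finite-dimensional. They are listed in
Proposition~\ref{prop:clifford}, and more concretely in
Proposition~\ref{prop:finite}.

We do not treat $p=2$. The simple modules of reductive groups enter
the answer as building blocks, and we do not compute their characters.

\subsection{}
The argument in \cite{GTW} has two main steps. One first descends from
a coadjoint orbit to a point $\chi$ of it, and then passes from $\g$
to $\g^\chi$ by the parabolic equivalence of \cite{FP}. We follow
\cite{GTW} in the first step. The second is not available in our
generality, because the centralizer $G^\chi$ may be disconnected, and
its identity component need not be a Levi subgroup. Moreover, $K^\chi$
acts on simple $\g$-modules only projectively, and the resulting
central extensions need not split.

We replace the second step by a direct comparison of these central
extensions for $\g$ and for $\g^\chi$. We follow the highest weight
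line of a simple module as the positive system crosses one wall at a
time. Such rank one calculations are familiar from the work of
Andersen, Jantzen and Soergel \cite{AJS}. Here they produce a
character which identifies the two extensions over the identity
component of $G^\chi$. The remaining obstruction vanishes, since the
component group is a $p$-group and the multiplicative group of the
ground field is uniquely $p$-divisible.

\subsection{}
In Section~\ref{sec:basics} we reduce the study of simple
$(\g,K)$-modules to closed orbits and finite-dimensional modules, and
we set up the Clifford theory. The closed orbits for a symmetric pair
are determined in Section~\ref{sec:orbits}. The comparison of $\g$
with $\g^\chi$ is carried out in Section~\ref{sec:reduction}, and the
classification follows in Section~\ref{sec:class}. There we also show
that under the standard hypotheses every simple module is
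parabolically induced from a finite-dimensional one. Unlike in the
Langlands classification, there is no need to pass to a quotient.
Section~\ref{sec:sl2} works out the case of $SL(2)$.

\subsection{}
The ground field $\kk$ is algebraically closed of characteristic
$p>2$. Algebraic groups are affine and smooth, but not necessarily
connected, and their modules are rational. Stabilizers and
intersections of subgroups are taken as group schemes. For an
algebraic group $H$ we write $H_1$ for the kernel of the Frobenius map
$F\colon H\to H^{(1)}$, and $E^F$ for the pullback to $H$ of an
$H^{(1)}$-module $E$. We identify $H_1$-modules with restricted
$\Lie H$-modules. Characters of tori are written additively.

\section{Basic results for Harish-Chandra pairs}\label{sec:basics}

Apart from the choice of generality, the results in this section are
standard. For bimodules, the first two propositions are contained in
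\cite{GTW}.

\subsection{Harish-Chandra modules}
Let $H$ be a closed subgroup scheme of an algebraic group with Lie
algebra $\fa$, and let $\h=\Lie H$.

\begin{definition}
An {\em $(\fa,H)$-module} is a vector space $M$ with actions of $\fa$
and $H$, such that the action map $\fa\otimes M\to M$ is
$H$-equivariant and the differential of the $H$-action is the
restriction of the $\fa$-action to $\h$.
\end{definition}

For $x\in\fa$ put $\xi(x)=x^p-x^{[p]}\in U(\fa)$. The map $\xi$ is
$p$-semilinear, and its image generates a central subalgebra $\Zp$
over which $U(\fa)$ is finite. The spectrum of $\Zp$ is
$(\fa^*)^{(1)}$. The maximal ideal $\m_\chi$ attached to
$\chi\in\fa^*$ is generated by the elements $\xi(x)-\chi(x)^p$. A
module has {\em $p$-character} $\chi$ if it is killed by $\m_\chi$,
that is, if it is a module over $U_\chi(\fa)=U(\fa)/\m_\chi U(\fa)$.
We use the same letter for the restrictions of $\chi$ to subalgebras.

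\subsection{The support of a simple module}
In this subsection and the next, $K$ is any closed subgroup of an
algebraic group $G$. Let $\fk^\perp\subset\g^*$ be the annihilator of
$\fk=\Lie K$. For a closed orbit $K\chi\subset\g^*$ put
$J_\chi=\bigcap_{\eta\in K\chi}\m_\eta$.

\begin{proposition}\label{prop:support}
For every simple $(\g,K)$-module $M$ there is a unique closed orbit
$K\chi\subset\fk^\perp$ such that $J_\chi M=0$.
\end{proposition}

\begin{proof}
Any nonzero finite-dimensional $K$-submodule generates $M$ over
$U(\g)$. So $M$ is finite over $\Zp$, and its support is a nonempty
closed $K$-stable subset of $\g^*$. The differential of a rational
representation is restricted, so $\xi(\fk)M=0$ and the support lies in
$\fk^\perp$. Choose a closed orbit $K\chi$ in the support. Then
$J_\chi M$ is a $(\g,K)$-submodule contained in $\m_\chi M\neq M$, so
it is zero. The support is therefore equal to $K\chi$, which gives
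uniqueness.
\end{proof}

\subsection{Descent to the stabilizer}
Fix $\chi\in\fk^\perp$. Assume that $K\chi$ is closed and that the
stabilizer $H=K^\chi$ is smooth. Since $K$ acts on $(\g^*)^{(1)}$
through $F$, the stabilizer of $\m_\chi$ in $K$ is $F^{-1}(H^{(1)})$.
This equals $K_1H$, because $F\colon H\to H^{(1)}$ is faithfully flat.
Such Frobenius neighborhoods are also used in \cite{ATW, GTW}.

Let $V$ be a $(\g,H)$-module with $p$-character $\chi$. As
$\chi(\fk)=0$, it is a restricted $\fk$-module, and thus a
$K_1\rtimes H$-module. The two actions of $K_1\cap H=H_1$ agree, so
$V$ is a $K_1H$-module. This identifies the $(\g,H)$-modules and the
$(\g,K_1H)$-modules with $p$-character $\chi$. Put
\[
\mathcal M(V)=\ind_{K_1H}^K V .
\]
Its elements are the regular maps $f\colon K\to V$ with
$f(kh)=h^{-1}f(k)$ for all (scheme-valued) points $k$ of $K$ and $h$
of $K_1H$. The group $K$ acts by left translation, and we let $\g$ act
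by
\begin{equation}\label{eq:action}
(xf)(k)=\bigl(\Ad(k^{-1})x\bigr)f(k).
\end{equation}

\begin{proposition}\label{prop:descent}
The functor $\mathcal M$ is an equivalence from the $(\g,H)$-modules
with $p$-character $\chi$ to the $(\g,K)$-modules killed by $J_\chi$.
Its inverse is $M\mapsto M/\m_\chi M$.
\end{proposition}

\begin{proof}
Formula \eqref{eq:action} defines a $K$-equivariant action of $\g$ on
$\mathcal M(V)$. Let $x\in\fk$, put $y=\Ad(k^{-1})x$, and work over
the dual numbers $\kk[\epsilon]$. Since $1-\epsilon y$ is a point of
$K_1$, we have
\[
f\bigl((1-\epsilon x)k\bigr)=f\bigl(k(1-\epsilon y)\bigr)
=f(k)+\epsilon\, yf(k).
\]
So $\mathcal M(V)$ is a $(\g,K)$-module.

The reduced orbit $\operatorname{Spec}\Zp/J_\chi$ is the affine
homogeneous space $K/K_1H$. By \eqref{eq:action} we have
$(\xi(x)f)(k)=(k\chi)(x)^pf(k)$ for $x\in\g$. Thus $J_\chi$ kills
$\mathcal M(V)$, and $\Zp/J_\chi$ acts by multiplication of functions.
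By the imprimitivity theorem \cite{CPS}, induction and the fiber at the
base point are inverse equivalences between $K_1H$-modules and
$K$-equivariant $\kk[K/K_1H]$-modules. The natural isomorphisms are
\[
\mathcal M(V)/\m_\chi\mathcal M(V)\to V,\quad f\mapsto f(1),
\]
and
\[
M\to\mathcal M(M/\m_\chi M),\quad m\mapsto(k\mapsto k^{-1}m+\m_\chi M).
\]
Both are $\g$-linear by \eqref{eq:action}.
\end{proof}

\subsection{Clifford theory}\label{sec:clifford}
Let $H$ be a smooth closed subgroup of an algebraic group with Lie
algebra $\fa$, and let $\chi\in\fa^*$ be fixed by $H$. Then $H$
permutes the finitely many maximal ideals of $U_\chi(\fa)$. Let $S$ be
a simple $U_\chi(\fa)$-module, with action $\rho_S$, and let $H_S$ be
the stabilizer of its annihilator. This is an open subgroup of $H$. It
acts on the quotient $\End(S)$ of $U_\chi(\fa)$, which gives a
homomorphism $H_S\to PGL(S)$ with differential
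$x\mapsto\ad\rho_S(x)$. The fiber product
\[
\widehat H_S=H_S\times_{PGL(S)}GL(S)
\]
is a central extension of $H_S$ by $\Gm$, and it acts on $S$. The
corresponding extension of Lie algebras has the
$\widehat H_S$-equivariant splitting
\[
\sigma_S\colon\h\to\Lie\widehat H_S,\qquad
\sigma_S(x)=(x,\rho_S(x)).
\]

Now assume also that $\chi(\h)=0$. Then $\sigma_S$ is restricted, and
$\sigma_S(\h)$ is the Lie algebra of a normal subgroup scheme of
height one, isomorphic to $H_1$. Let $\Gamma_S$ be the quotient of
$\widehat H_S$ by this subgroup. It is a central extension
\[
1\to\Gm\to\Gamma_S\to H_S^{(1)}\to 1,
\]
and its modules are the $\widehat H_S$-modules killed by
$\sigma_S(\h)$. We call a $\Gamma_S$-module $E$ {\em genuine} if
$t\in\Gm$ acts as $t^{-1}$. In that case the diagonal action of
$\widehat H_S$ on $S\otimes E$ factors through $H_S$, with
differential $\rho_S\otimes1$. So $S\otimes E$ is an
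$(\fa,H_S)$-module, and
\[
V(S,E)=\ind_{H_S}^H(S\otimes E)
\]
is an $(\fa,H)$-module, with $\fa$ acting as in \eqref{eq:action}.

\begin{proposition}\label{prop:clifford}
Assume that $\chi(\h)=0$. The map $(S,E)\mapsto V(S,E)$ is a bijection
from the $H$-conjugacy classes of pairs consisting of a simple
$U_\chi(\fa)$-module $S$ and a simple genuine $\Gamma_S$-module $E$,
onto the isomorphism classes of simple $(\fa,H)$-modules with
$p$-character $\chi$. All these modules are finite-dimensional.
\end{proposition}

\begin{proof}
Let $V$ be a simple $(\fa,H)$-module with $p$-character $\chi$. Its
socle over $U_\chi(\fa)$ is nonzero, and it is $H$-stable because $H$
is smooth. So $V$ is semisimple over $\fa$, and $H$ permutes its
isotypic components transitively. Hence $V$ is induced from its
$S$-isotypic component $V_S$, for any $S$ occurring in $V$. Induction
from $H_S$ matches the $(\fa,H_S)$-submodules of an $S$-isotypic
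module with the $(\fa,H)$-submodules of the induced module. It
therefore remains to classify the simple $S$-isotypic
$(\fa,H_S)$-modules.

For any $S$-isotypic $(\fa,H_S)$-module $V_S$ we have
$V_S=S\otimes E$ with $E=\Hom_\fa(S,V_S)$. An element
$(h,g)\in\widehat H_S$ acts on $E$ by $\phi\mapsto h\phi g^{-1}$. Then
$t\in\Gm$ acts as $t^{-1}$, and $\sigma_S(x)$ sends $\phi$ to
$x\phi-\phi\rho_S(x)=0$. So $E$ is a genuine $\Gamma_S$-module, and
$V_S\mapsto E$ is an equivalence with inverse $E\mapsto S\otimes E$.
\end{proof}

\section{The closed orbits for symmetric pairs}\label{sec:orbits}

From now on $G$ is an arbitrary connected reductive group.

\subsection{Semisimple $p$-characters}\label{sec:ss}
Let $T$ be a maximal torus of $G$, with Lie algebra $\ft$, character
group $X$, root system $\Phi$ and Weyl group $W$. For $\alpha\in\Phi$
let $U_\alpha$ be the root subgroup and put
$h_\alpha=d\alpha^\vee(1)$. Choose root vectors $e_\alpha$ with
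$[e_\alpha,e_{-\alpha}]=h_\alpha$. We have $h_\alpha\neq0$, since
$d\alpha(h_\alpha)=2$. For a positive system $\Psi\subset\Phi$ put
$\n_\Psi=\bigoplus_{\alpha\in\Psi}\g_\alpha$.

We identify $\ft^*$ with the $T$-fixed subspace of $\g^*$. An element
of $\g^*$ is called {\em semisimple} if it is fixed by some maximal
torus. For $\chi\in\ft^*$ put
\[
\Phi_\chi=\{\alpha\in\Phi\mid\chi(h_\alpha)=0\}.
\]
The next two lemmas go back to Kac--Weisfeiler \cite{KW2} and
Steinberg \cite{St2}. We include proofs, to make clear that no
assumption beyond $p>2$ is needed.

\begin{lemma}\label{lem:centralizer}
Let $\chi\in\ft^*$. Then $G^\chi$ is smooth, its identity component
$L$ is reductive with maximal torus $T$ and root system $\Phi_\chi$,
and $G^\chi/L$ is a $p$-group.
\end{lemma}

\begin{proof}
The Lie algebra of the group scheme $G^\chi$ is
\[
\g^\chi=\{x\in\g\mid\chi([x,\g])=0\}
=\ft\oplus\bigoplus_{\alpha\in\Phi_\chi}\g_\alpha .
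\]
No $j\alpha$ with $j\geq2$ is a weight of $\g^*$, so the
$U_\alpha$-orbit of $\chi$ is $\chi+\kk\,e_\alpha\chi$. Thus $T$ and
the $U_\alpha$ with $\alpha\in\Phi_\chi$ fix $\chi$. The reduced
subgroup of $G^\chi$ therefore has Lie algebra $\g^\chi$, and $G^\chi$
is smooth. The Lie algebra of the unipotent radical of $L$ is a
$T$-stable ideal of $\g^\chi$ meeting $\ft$ trivially. It contains no
$e_\alpha$, because $h_\alpha\neq0$. So $L$ is reductive.

By conjugacy of maximal tori, $G^\chi/L\cong W^\chi/W(\Phi_\chi)$. Let
$w\in W^\chi$ have order prime to $p$. Averaging over $\langle w\rangle$
shows that $\chi\in\ft^*=X\otimes\kk$ lies in $X^w\otimes\kk$. Now $w$
is a product of reflections $s_\alpha$ fixing $X^w$ pointwise, and
each such $\alpha$ lies in $\Phi_\chi$. So $W(\Phi_\chi)$ contains all
elements of $W^\chi$ of order prime to $p$, and the quotient is a
$p$-group.
\end{proof}

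\begin{lemma}\label{lem:Gclosed}
An orbit $G\chi\subset\g^*$ is closed if and only if $\chi$ is
semisimple.
\end{lemma}

\begin{proof}
Let $B=TU$ be a Borel subgroup and $\n=\Lie U$. For $\chi\in\ft^*$ the
set $B\chi=U\chi$ is an orbit of a unipotent group, and so it is
closed. As $G/B$ is complete, $G\chi$ is closed.

For the converse choose $\chi_0\in\ft^*$ with $\Phi_{\chi_0}$ empty.
The action map $G\times\ft^*\to\g^*$ has surjective differential at
$(1,\chi_0)$, so $G\ft^*$ is dense. It lies in the closed set
$G\n^\perp$, whence $G\n^\perp=\g^*$. A suitable cocharacter of $T$
contracts $\n^\perp$ onto $\ft^*$. So every closed orbit meets
$\ft^*$.
\end{proof}

\subsection{Symmetric pairs}\label{sec:sym}
Let $\theta$ be an automorphism of $G$ with $\theta^2=1$. Since
$p\neq2$, the fixed point scheme of $\theta$ on any smooth
$\theta$-stable subgroup is smooth \cite[Proposition~A.8.10]{CGP}. Let
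$K$ be an open subgroup of $G^\theta$. We call $(G,K)$ a {\em
symmetric pair}. Write $\g=\fk\oplus\p$ for the decomposition into the
$(\pm1)$-eigenspaces of $\theta$, and put $\p^*=\fk^\perp$.

The following is an instance of a principle of Richardson \cite{Ri}.
For the adjoint action in good characteristic see Levy \cite{Le}.

\begin{proposition}\label{prop:closed}
Let $\chi\in\p^*$. The orbit $K\chi$ is closed if and only if $\chi$
is semisimple. In that case $K^\chi$ is smooth and
$\dim K\chi=\frac12\dim G\chi$.
\end{proposition}

\begin{proof}
Let $\chi$ be semisimple. The smooth group $G^\chi=G^{-\chi}$ is
$\theta$-stable, and $K^\chi$ is open in $(G^\chi)^\theta$. So
$K^\chi$ is smooth. The form $\chi([\cdot,\cdot])$ is nondegenerate on
$\g/\g^\chi$, and the images of $\fk$ and $\p$ are complementary
isotropic subspaces. This gives the dimension formula.

The variety $Y=G\chi\cap\p^*$ is closed by Lemma~\ref{lem:Gclosed}.
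For $\eta\in Y$, Lemma~\ref{lem:centralizer} gives
$T_\eta(G\chi)=\g\eta$. As $\fk\eta\subset\p^*$ and $\p\eta$
annihilates $\p$, we obtain
\[
T_\eta Y\subset\g\eta\cap\p^*=\fk\eta\subset T_\eta(K\eta).
\]
So every $K$-orbit in $Y$ is open in $Y$, and hence also closed.

Now suppose that $\chi$ is not semisimple. The unique closed orbit
$\mathcal O$ in $\overline{G\chi}$ then does not contain $\chi$. We use
Kempf's theorem \cite[Theorem~3.4]{Ke}. It attaches to $\chi$,
$\mathcal O$ and a length function on the cocharacters of $G$ a
nonempty set $\Delta$ of optimal cocharacters $\gamma$. These satisfy
$\lim_{t\to0}\gamma(t)\chi\in\mathcal O$, they all define the same
parabolic subgroup $P$, and the unipotent radical $R_u(P)$ acts simply
transitively on $\Delta$ by conjugation.

Choose the length function to be $\theta$-invariant. The linear map
$\vartheta(\eta)=-\eta\circ\theta$ fixes $\chi$ and satisfies
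$\vartheta(g\eta)=\theta(g)\vartheta(\eta)$. So it preserves
$\mathcal O$, and $\theta$ preserves $\Delta$ and $P$. Take
$\gamma\in\Delta$ and write $\theta\gamma=u\cdot\gamma$ with
$u\in R_u(P)$. Then $\theta(u)=u^{-1}$. Since $u$ has odd order, some
power $v$ of $u$ satisfies $v^2=u$, and
$\theta(v\cdot\gamma)=v^{-1}u\cdot\gamma=v\cdot\gamma$. Thus
$v\cdot\gamma$ is a cocharacter of $K$. It follows that
$\overline{K\chi}$ meets $\mathcal O$, and $K\chi$ is not closed.
\end{proof}

\section{A reduction from $\g$ to the centralizer}\label{sec:reduction}

The involution plays no role in this section. Fix $\chi\in\ft^*$, and
put
\[
C=G^\chi,\qquad L=C^\circ,\qquad \fl=\g^\chi .
\]
We apply the first construction of Subsection~\ref{sec:clifford} to the
action of $C$ on $\g$ and on $\fl$. The goal is the following.

\begin{theorem}\label{th:reduction}
There is a $C$-equivariant bijection $S\mapsto\bar S$ from the simple
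$U_\chi(\g)$-modules to the simple $U_\chi(\fl)$-modules. For each $S$
there is an isomorphism $\widehat C_S\cong\widehat C_{\bar S}$ of
central extensions of $C_S=C_{\bar S}$ by $\Gm$, whose differential
carries $\sigma_S$ to $\sigma_{\bar S}$.
\end{theorem}

\subsection{Highest weights}
Let $\Lambda_\chi$ be the set of $\la\in\ft^*$ with
$\la(h)^p-\la(h^{[p]})=\chi(h)^p$ for all $h\in\ft$. It is the set of
characters of the commutative semisimple algebra $U_\chi(\ft)$, and it
is stable under adding $d\mu$ for $\mu\in X$.

For a simple $U_\chi(\g)$-module $S$, let $\widehat T_S$ be the
preimage of $T$ in $\widehat C_S$. It is an extension of a torus by a
torus, and so it is a torus. We regard $X$ as a subgroup of
$X(\widehat T_S)$. The action of $\widehat T_S$ on $S$ commutes with
$\ft$, and $e_\alpha$ shifts its weights by $\alpha$.

\begin{lemma}\label{lem:hw}
Let $\Psi$ be a positive system. For every simple $U_\chi(\g)$-module
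$S$, the space $S^{\n_\Psi}$ is a line. If $\la_\Psi(S)$ denotes its
$\ft$-weight, then $S\mapsto\la_\Psi(S)$ is a bijection from the simple
$U_\chi(\g)$-modules onto $\Lambda_\chi$.
\end{lemma}

\begin{proof}
As $\chi$ vanishes on $\n_{\pm\Psi}$, the algebras
$U_\chi(\n_{\pm\Psi})$ are local, with trivial simple module. So
$S^{\n_\Psi}$ is nonzero. It has a basis of common eigenvectors for
$\widehat T_S$ and $\ft$. Any such vector $v$ generates $S$ over
$U_\chi(\n_{-\Psi})$. Hence the $\widehat T_S$-weight of $v$ is the
unique highest weight of $S$, and its weight space is $\kk v$. This
proves the first claim.

For $\la\in\Lambda_\chi$, the module
$U_\chi(\g)\otimes_{U_\chi(\ft\oplus\n_\Psi)}\kk_\la$ is free of rank
one over $U_\chi(\n_{-\Psi})$. So it has a unique simple quotient, and
this is the only simple module $S$ with $\la_\Psi(S)=\la$.
\end{proof}

Denote the $\widehat T_S$-weight of $S^{\n_\Psi}$ by
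$\widehat\la_\Psi(S)$. It restricts to the identity character of
$\Gm$, and
\begin{equation}\label{eq:diff}
d\widehat\la_\Psi(S)\bigl(\sigma_S(h)\bigr)=\la_\Psi(S)(h)
\qquad(h\in\ft).
\end{equation}

\subsection{Crossing a wall}

\begin{lemma}\label{lem:wall}
Let $\beta$ be a simple root of $\Psi$, and let $\Psi'=s_\beta\Psi$.
Then
\[
\widehat\la_{\Psi'}(S)=\widehat\la_\Psi(S)-m\beta,\qquad
\la_{\Psi'}(S)=\la_\Psi(S)-m\,d\beta .
\]
Here $m=p-1$ if $\beta\notin\Phi_\chi$. If $\beta\in\Phi_\chi$, then
$\la_\Psi(S)(h_\beta)\in\F_p$, and $m$ is its representative in
$\{0,\ldots,p-1\}$.
\end{lemma}

\begin{proof}
Let $v$ span $S^{\n_\Psi}$. Put $a=\la_\Psi(S)(h_\beta)$ and
$v_j=e_{-\beta}^jv$. Let $m$ be maximal with $v_m\neq0$. Then
$m\leq p-1$, as $e_{-\beta}^p=0$ in $U_\chi(\g)$. Since $e_{-\beta}$
normalizes $\n_\Psi\cap\n_{\Psi'}$, this subalgebra kills every $v_j$.
Hence $v_m$ spans $S^{\n_{\Psi'}}$, which gives the two formulas.

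To find $m$ we use
\[
e_\beta v_j=j(a-j+1)v_{j-1}\qquad(j\geq1).
\]
For $1\leq j\leq m$ the vector $v_j$ does not lie on the line
$S^{\n_\Psi}$. So $a\notin\{0,\ldots,m-1\}$. For $j=m+1$ we get
$(m+1)(a-m)=0$. It follows that $m=p-1$ if $a\notin\F_p$, and that $m$
represents $a$ otherwise. Finally $a^p-a=\chi(h_\beta)^p$, so
$a\in\F_p$ exactly when $\beta\in\Phi_\chi$.
\end{proof}

Both lemmas apply equally to the reductive group $L$. For a positive
system $\Psi$ of $\Phi$, the set $\Psi_\chi=\Psi\cap\Phi_\chi$ is a
positive system for $L$. As $p$ is odd, we may define
\[
\delta_\Psi=\frac{p-1}{2}\sum_{\alpha\in\Psi\setminus\Phi_\chi}\alpha
\ \in X .
\]
For $\beta$ and $\Psi'$ as in Lemma~\ref{lem:wall} there are two cases.
\begin{enumerate}
\item[(a)] If $\beta\notin\Phi_\chi$, then $\Psi'_\chi=\Psi_\chi$ and
$\delta_{\Psi'}=\delta_\Psi-(p-1)\beta$.
\item[(b)] If $\beta\in\Phi_\chi$, then $\beta$ is simple in
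$\Psi_\chi$, and we have $\Psi'_\chi=s_\beta\Psi_\chi$ and
$\delta_{\Psi'}=\delta_\Psi$. Moreover $s_\beta$ permutes
$\Psi\setminus\Phi_\chi$, so that $d\delta_\Psi(h_\beta)=0$.
\end{enumerate}

\subsection{Proof of Theorem~\ref{th:reduction}}
Fix a positive system $\Psi$. By Lemma~\ref{lem:hw} there is a unique
bijection $S\mapsto\bar S$ such that
\begin{equation}\label{eq:match}
\la_{\Psi_\chi}(\bar S)=\la_\Psi(S)-d\delta_\Psi .
\end{equation}

We claim that \eqref{eq:match} then holds for every positive system.
It suffices to pass from $\Psi$ to $\Psi'=s_\beta\Psi$. In case (a)
neither side changes, by Lemma~\ref{lem:wall}. In case (b) the weights
$\la_{\Psi_\chi}(\bar S)$ and $\la_\Psi(S)$ agree on $h_\beta$. So
Lemma~\ref{lem:wall} gives the same integer $m$ for $\bar S$ as for
$S$, and both sides change by $-m\,d\beta$. This proves the claim.

Let $n\in N_C(T)$ have image $w\in W$. Then $w\Phi_\chi=\Phi_\chi$ and
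$w\delta_\Psi=\delta_{w\Psi}$. The twist ${}^nS$ satisfies
$\la_{w\Psi}({}^nS)=w\la_\Psi(S)$, and similarly for $\bar S$. By the
claim, $S\mapsto\bar S$ is $N_C(T)$-equivariant. The connected group
$L$ acts trivially on both finite sets, and $C=L\,N_C(T)$. So the
bijection is $C$-equivariant.

Now fix $S$, put $A=C_S=C_{\bar S}$, and form
\[
\widetilde A=\widehat C_S\times_A\widehat C_{\bar S}.
\]
This is a central extension of $A$ by $\Gm\times\Gm$. Its Lie algebra
has the equivariant splitting $\sigma=(\sigma_S,\sigma_{\bar S})$. The
preimage $\widetilde L$ of $L$ is a connected reductive group, and the
preimage $\widetilde T$ of $T$ is a maximal torus in it. Consider the
character
\[
\psi=\widehat\la_\Psi(S)-\widehat\la_{\Psi_\chi}(\bar S)-\delta_\Psi
\ \in X(\widetilde T).
\]
On $\Gm\times\Gm$ it is $(s,t)\mapsto st^{-1}$.

The character $\psi$ does not depend on $\Psi$. Indeed, in case (a)
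both $\widehat\la_\Psi(S)$ and $\delta_\Psi$ change by $-(p-1)\beta$.
In case (b) both $\widehat\la_\Psi(S)$ and
$\widehat\la_{\Psi_\chi}(\bar S)$ change by $-m\beta$, with the same
$m$. In each case the third term is unchanged.

An element of $N_{\widetilde A}(\widetilde T)$ with image $w\in W$
carries the highest weight lines of $S$ and $\bar S$ for $\Psi$ to
those for $w\Psi$. Hence it fixes $\psi$. In particular $\psi$ is
invariant under the Weyl group of $\widetilde L$, so it is orthogonal
to all coroots and extends uniquely to a character of $\widetilde L$.
We denote this extension by $\psi$ again. It is invariant under
conjugation by
$\widetilde A=\widetilde L\,N_{\widetilde A}(\widetilde T)$.

The linear form $d\psi\circ\sigma$ on $\fl$ is $T$-invariant, so it
vanishes on the root spaces. It vanishes on $\ft$ by \eqref{eq:diff}
and \eqref{eq:match}. Thus
\begin{equation}\label{eq:dpsi}
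d\psi\circ\sigma=0 .
\end{equation}

Next we extend $\psi$ to $\widetilde A$. We have
$\widetilde L=(\Gm\times1)\times\ker\psi$, and $\ker\psi$ is normal in
$\widetilde A$. So $\widetilde A/\ker\psi$ is a central extension of
$A/L$ by $\Gm$. By Lemma~\ref{lem:centralizer}, $A/L$ is a finite
$p$-group. The $p$th power map is bijective on $\kk^\times$, so
\[
H^1(A/L,\kk^\times)=H^2(A/L,\kk^\times)=0 .
\]
Hence this extension splits in a unique way, and $\psi$ extends
uniquely to a character $\widetilde\psi$ of $\widetilde A$.

Since $\widetilde\psi(s,t)=st^{-1}$ on $\Gm\times\Gm$, both projections
\[
\widehat C_S\longleftarrow\ker\widetilde\psi
\longrightarrow\widehat C_{\bar S}
\]
are isomorphisms. The resulting isomorphism
$\widehat C_S\cong\widehat C_{\bar S}$ is the identity on $\Gm$ and on
$A$. By \eqref{eq:dpsi} we have
$\sigma(\fl)\subset\Lie\ker\widetilde\psi$, so its differential carries
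$\sigma_S$ to $\sigma_{\bar S}$. \qed

\begin{corollary}\label{cor:reduction}
Let $H$ be a smooth closed subgroup of $G^\chi$ with $\chi(\Lie H)=0$.
Then $V(S,E)\mapsto V(\bar S,E)$ is a bijection from the simple
$(\g,H)$-modules with $p$-character $\chi$ onto the simple
$(\g^\chi,H)$-modules with $p$-character $\chi$.
\end{corollary}

\begin{proof}
Theorem~\ref{th:reduction} matches the $H$-orbits on the two sets of
simple modules. Restricting the isomorphism of extensions to
$H_S=H\cap C_S$ gives $\widehat H_S\cong\widehat H_{\bar S}$,
compatibly with the splittings. So $\Gamma_S\cong\Gamma_{\bar S}$ as
central extensions. Now apply Proposition~\ref{prop:clifford} on both
sides, with $S$ running over representatives of the $H$-orbits.
\end{proof}

\section{The classification of simple $(\g,K)$-modules}\label{sec:class}

Let $(G,K)$ be a symmetric pair as in Subsection~\ref{sec:sym}. For a
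semisimple $\chi\in\p^*$ we write $L=(G^\chi)^\circ$, $\fl=\g^\chi$,
$H=K^\chi$ and $\h=\Lie H=\fk\cap\fl$.

\subsection{The main theorem}
Let $N$ be a simple $(\fl,H)$-module with $p$-character $\chi$. Write
$N=V(\bar S,E)$ as in Corollary~\ref{cor:reduction}, and put
\[
M(\chi,N)=\mathcal M\bigl(V(S,E)\bigr)=\ind_{K_1H_S}^K(S\otimes E).
\]
Here $S$ is the simple $U_\chi(\g)$-module whose highest weight is
obtained from that of $\bar S$ by \eqref{eq:match}.

\begin{theorem}\label{th:main}
Let $G$ be a connected reductive group in characteristic $p>2$, and
let $(G,K)$ be a symmetric pair. Let $\chi$ run over representatives
of the $K$-orbits of semisimple elements of $\p^*$, and let $N$ run
over the simple $(\g^\chi,K^\chi)$-modules with $p$-character $\chi$.
Then the modules $M(\chi,N)$ are simple and pairwise non-isomorphic,
and every simple $(\g,K)$-module is isomorphic to one of them.
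\end{theorem}

\begin{proof}
By Propositions~\ref{prop:support} and~\ref{prop:closed}, a simple
$(\g,K)$-module is killed by $J_\chi$ for exactly one of the
representatives $\chi$. The orbit $K\chi$ is closed and $K^\chi$ is
smooth. By Proposition~\ref{prop:descent}, the functor $\mathcal M$
matches the simple modules killed by $J_\chi$ with the simple
$(\g,K^\chi)$-modules with $p$-character $\chi$. These are given by
Corollary~\ref{cor:reduction}.
\end{proof}

\begin{corollary}
The module $M(\chi,N)$ has Krull dimension $\frac12\dim G\chi$ over
$\Zp$, and it is finite-dimensional if and only if $\g^\chi=\g$. For
every finite-dimensional $K$-module $R$, the space
$\Hom_K(R,M(\chi,N))$ is finite-dimensional.
\end{corollary}

\begin{proof}
The module is finite over $\Zp$ with support $K\chi$, so the first
assertion follows from Proposition~\ref{prop:closed}. By Frobenius
reciprocity the space in the second assertion is
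$\Hom_{K_1H}(R,V(S,E))$.
\end{proof}

\subsection{The finite-dimensional parameters}
When $H\subset L$, for instance when $G^\chi$ is connected, the
modules $N$ have a description in the style of Steinberg's tensor
product theorem.

\begin{lemma}\label{lem:nu}
There is an $L$-fixed $\nu\in\fl^*$ with $\nu(\h)=0$ such that the
one-dimensional $\fl$-module $\kk_\nu$ has $p$-character $\chi$.
\end{lemma}

\begin{proof}
Let $T$ be a maximal torus of $L$, so that $\chi\in\ft^*$. By
Lemma~\ref{lem:centralizer} applied to $L$, the $L$-fixed elements of
$\fl^*$ are the elements of $\ft^*$ which vanish on $h_\alpha$ for all
$\alpha\in\Phi_\chi$. They vanish on $[\fl,\fl]$. They form a subspace
of $X\otimes\kk$ defined over $\F_p$, so it has a basis
$d\mu_1,\ldots,d\mu_r$ with $\mu_i\in X$. Write $\chi=\sum c_i\,d\mu_i$,
choose $a_i$ with $a_i^p-a_i=c_i^p$, and put $\nu'=\sum a_i\,d\mu_i$.
Evaluating $\xi$ on $\ft$ and on the root vectors shows that
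$\kk_{\nu'}$ has $p$-character $\chi$.

The $p$-character of $\kk_{\nu'}$ depends additively on $\nu'$, and
this dependence commutes with $\theta$. Since $\chi\circ\theta=-\chi$,
the element $\nu=\frac12(\nu'-\nu'\circ\theta)$ has the required
properties.
\end{proof}

Choose a central extension $1\to Z\to L^\dagger\to L\to1$ in which $Z$
is a torus and $L^\dagger$ has simply connected derived group. If $L$
already has this property, take $Z=1$. Let $X^\dagger$ be the character
group of a maximal torus of $L^\dagger$. Let $\Omega$ be a set of
representatives for $X^\dagger/pX^\dagger$ consisting of restricted
dominant weights. For $\mu\in\Omega$ let $D(\mu)$ be the simple
$L^\dagger$-module of highest weight $\mu$. By Curtis' theorem
\cite[II.3.15]{Jan3}, the $D(\mu)$ are the simple restricted
$\Lie L^\dagger$-modules, each occurring once.

\begin{proposition}\label{prop:finite}
Assume that $H\subset L$, and let $H^\dagger$ be its preimage in
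$L^\dagger$. The simple $(\fl,H)$-modules with $p$-character $\chi$
are, without repetition, the modules
\[
\kk_\nu\otimes D(\mu)\otimes E^F ,
\]
where $\mu\in\Omega$ and $E$ is a simple $(H^\dagger)^{(1)}$-module
such that $Z$ acts trivially on $D(\mu)\otimes E^F$. Here the group
acts trivially on $\kk_\nu$, and the Lie algebra acts trivially on
$E^F$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:nu}, $\kk_\nu$ is an $(\fl,H)$-module. Tensoring
with it reduces us to the $p$-character $0$. An $(\fl,H)$-module is the
same as a $(\Lie L^\dagger,H^\dagger)$-module on which $Z$ acts
trivially. We apply Proposition~\ref{prop:clifford} to the latter pair.
Each $S=D(\mu)$ is an $L^\dagger$-module, so it is stable under
$H^\dagger$, and the action of $H^\dagger$ splits the central extension
with differential $\sigma_S$. Thus
$\Gamma_S=(H^\dagger)^{(1)}\times\Gm$, and the result follows.
\end{proof}

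For $\chi=0$ and $G$ satisfying the standard hypotheses, this is the
description of the restricted modules obtained in \cite{GTW}.

\begin{example}
Let $G$ be of type $E_8$ and $p=5$. Let $\theta$ be the involution
which inverts $T$, so that $\ft^*\subset\p^*$. Take $\chi=d\varpi$,
where $\varpi$ is the fundamental weight dual to the simple coroot with
coefficient $5$ in the highest coroot. Then $\Phi_\chi$ has type
$A_4\times A_4$, so $L$ lies in no proper parabolic subgroup. The
modules $M(\chi,N)$ have Krull dimension $100$ over $\Zp$, and no
parabolic reduction is available for them.
\end{example}

\subsection{Parabolic induction}
In this subsection we assume the {\em standard hypotheses}: the derived
group of $G$ is simply connected, $p$ is good, and $\g$ has a
nondegenerate $G$-invariant symmetric bilinear form. Then $G^\chi=L$ is
a Levi subgroup for every semisimple $\chi$
\cite[Proposition~7.13]{Jan2}. So $H=K\cap L$, and
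Proposition~\ref{prop:finite} applies with $Z=1$.

\begin{lemma}\label{lem:split}
There is a parabolic subgroup $Q$ with Levi factor $L$ such that
$\theta(Q)$ is opposite to $Q$. If $\q=\Lie Q=\fl\oplus\fu$, then
$\g=\fk+\q$ and $\fk\cap\q=\h$.
\end{lemma}

\begin{proof}
Choose a $\theta$-stable maximal torus $T$ of $L$
\cite[Theorem~7.5]{St1}. The simple coroots of $L$ are part of a basis
of the cocharacter lattice of $T$. So $\chi|_\fl$ is a linear
combination of differentials of characters of $L$. Applying
$\frac12(1-\theta)$, we may take these characters in the lattice
\[
X^-=\{\mu\in X(L)\mid\mu\circ\theta=-\mu\}.
\]
For $\alpha\notin\Phi_\chi$ we have $\chi(h_\alpha)\neq0$, so
$\alpha^\vee$ does not vanish on $X^-$. Choose $\mu\in X^-$ with
$\langle\mu,\alpha^\vee\rangle\neq0$ for all such $\alpha$. The
parabolic subgroup $Q$ with roots
$\{\alpha\mid\langle\mu,\alpha^\vee\rangle\geq0\}$ has Levi factor $L$,
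and it is opposite to $\theta(Q)$.

For $y\in\theta(\fu)$ we have $y=(y+\theta y)-\theta y\in\fk+\q$.
Finally, $\fk\cap\q\subset\q\cap\theta(\q)=\fl$.
\end{proof}

Let $N$ be a finite-dimensional $(\fl,H)$-module with $p$-character
$\chi$, and let $\fu$ act on it by zero. Put
\[
P(N)=\Hom_{U_\chi(\q)}(U_\chi(\g),N),
\]
with the actions $(xf)(u)=f(ux)$ and $(hf)(u)=hf(\Ad(h^{-1})u)$. For
$x\in\h$, the differential of the second action sends $f$ to
$u\mapsto xf(u)-f([x,u])=f(ux)$. So $P(N)$ is a $(\g,H)$-module. Define
\[
I_Q(N)=\mathcal M(P(N)).
\]
Part (i) below is the universal property which characterizes parabolic
induction of Harish-Chandra modules.

\begin{theorem}\label{th:induced}
Assume the standard hypotheses, and retain the above notation.
\begin{enumerate}
\item[(i)] For every $(\g,K)$-module $M$ there is a natural isomorphism
\[
\Hom_{\g,K}(M,I_Q(N))\cong\Hom_{\fl,H}(M/\fu M,N).
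\]
\item[(ii)] As a $K$-module, $I_Q(N)\cong\ind_{K\cap L}^KN$.
\item[(iii)] The simple $(\g,K)$-modules are, without repetition, the
modules
\[
I_Q\bigl(\kk_\nu\otimes D(\mu)\otimes E^F\bigr).
\]
Here $\chi$ runs over representatives of the semisimple $K$-orbits in
$\p^*$, with one choice of $Q$, $\nu$ and $\Omega$ for each $\chi$.
Further $\mu\in\Omega$, and $E$ runs over the simple
$(K\cap L)^{(1)}$-modules.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) As $\g=\fk+\q$, the ideal $\m_\chi$ is generated by the elements
$\xi(x)-\chi(x)^p$ with $x\in\fk$ or $x\in\q$. Those of the first kind
kill $M$, and those of the second kind kill $N$. So every $\q$-linear
map $M\to N$ factors through $M/\m_\chi M$. Applying
Proposition~\ref{prop:descent} to $M/J_\chi M$, we obtain
\begin{align*}
\Hom_{\g,K}(M,I_Q(N))&\cong\Hom_{\g,H}(M/\m_\chi M,P(N))\\
&\cong\Hom_{\q,H}(M/\m_\chi M,N)=\Hom_{\q,H}(M,N).
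\end{align*}

(ii) Evaluation at $1$ is an $H$-linear map $P(N)\to N$. It induces a
$K_1H$-linear map $P(N)\to\ind_H^{K_1H}N$. An element of the kernel
vanishes on $U_\chi(\fk)$, and hence on
$U_\chi(\g)=U_\chi(\q)U_\chi(\fk)$. So the map is injective. Both sides
have dimension $p^{\dim\fu}\dim N$, because
$\dim\fk/\h=\dim\g/\q=\dim\fu$. So the map is bijective, and (ii)
follows by transitivity of induction.

(iii) The theorem of Friedlander and Parshall (\cite[Theorem~3.2]{FP},
\cite[7.4]{Jan1}) says that
$U_\chi(\g)\otimes_{U_\chi(\q)}-$ is an equivalence from the
finite-dimensional $U_\chi(\fl)$-modules to the finite-dimensional
$U_\chi(\g)$-modules, with inverse $V\mapsto V^{\fu}$. Apply it to
$-\chi$ and take duals. We find that the natural maps
\[
V\to P(V/\fu V),\qquad P(N)/\fu P(N)\to N
\]
are isomorphisms. They are $H$-linear when $V$ is a $(\g,H)$-module and
$N$ is an $(\fl,H)$-module. So $P$ matches the simple $(\fl,H)$-modules
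with the simple $(\g,H)$-modules, both with $p$-character $\chi$. Now
use Propositions~\ref{prop:support}, \ref{prop:descent},
\ref{prop:closed} and~\ref{prop:finite}.
\end{proof}

\begin{remark}
Let $G=G_0\times G_0$, with $\theta$ exchanging the factors. Then
$\chi=(\chi_0,-\chi_0)$ and $L=L_0\times L_0$ with
$L_0=G_0^{\chi_0}$, while $H$ is the diagonal copy of $L_0$. The
parameters in (iii) become two restricted weights and one dominant
weight of $L_0$. For $p>2$ this recovers the classification in
\cite[Theorem~1.1]{GTW}.
\end{remark}

\section{The Harish-Chandra modules of $SL(2)$}\label{sec:sl2}

Let $G=SL(2)$, and let $\theta$ be conjugation by
$\mathrm{diag}(1,-1)$. Then $K$ is the diagonal torus. In terms of the
usual basis $e,h,f$ of $\g$, a $(\g,K)$-module is a $\Z$-graded
$\g$-module on which $e$ and $f$ have degrees $2$ and $-2$, and $h$
acts in degree $n$ as the scalar $n$. The closed $K$-orbits in $\p^*$
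are $\{0\}$ and the hyperbolas $\chi(e)\chi(f)=c$ with $c\in\kk^\times$.

\subsection{The zero orbit}
Here $L=G$ and $H=K$. The simple modules are $D(\mu)\otimes E^F$, where
$0\leq\mu<p$ and $E$ is a character of $K^{(1)}$. These are the simple
$G_1K$-modules. There is one for each highest weight in $\Z$.

\subsection{The regular orbits}
Here $L$ is a torus inverted by $\theta$, and $H=\{\pm1\}$. By
Theorem~\ref{th:induced} there are exactly $2p$ simple modules for each
$c$. We now write them down.

For $\varepsilon\in\{0,1\}$ and $s\in\kk$, let $M(\varepsilon,s)$ have
a basis $v_n$ indexed by $n\in\varepsilon+2\Z$, with $v_n$ of degree
$n$ and
\[
hv_n=nv_n,\qquad ev_n=\tfrac12(s+n+1)v_{n+2},\qquad
fv_n=\tfrac12(s-n+1)v_{n-2}.
\]
The Casimir element $(h+1)^2+4fe$ acts as $s^2$. From
$\prod_{j\in\F_p}(a+j)=a^p-a$ we get
\[
e^pv_n=\tfrac12(s^p-s)v_{n+2p},\qquad
f^pv_n=\tfrac12(s^p-s)v_{n-2p}.
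\]

\begin{proposition}
The infinite-dimensional simple $(\g,K)$-modules are the
$M(\varepsilon,s)$ with $s\notin\F_p$. The only isomorphisms among
them are $M(\varepsilon,s)\cong M(\varepsilon,-s)$.
\end{proposition}

\begin{proof}
If $s\notin\F_p$, then $e$ and $f$ kill no $v_n$. So
$M(\varepsilon,s)$ is simple, and its support is the hyperbola with
$4c^p=(s^p-s)^2$. The grading and the Casimir element determine
$\varepsilon$ and $s^2$. Conversely, these determine the module, as one
sees in the basis $e^jv_\varepsilon$ $(j\in\Z)$. For fixed $c\neq0$
the equation $4c^p=(s^p-s)^2$ has $2p$ solutions, which form $p$ pairs
$\pm s$. So we have found all $2p$ simple modules with this support.
\end{proof}

\begin{remark}
The extensions $\Gamma_S$ need not split, even in rank one. Take
$G=PGL(2)$ with the same involution, so that $K=G^\theta$ is the
normalizer of the diagonal torus. Let $\chi=0$, and let $S$ be the
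two-dimensional simple module. Then $\widehat K_S$ is the group of
monomial matrices in $GL(2)$. Its commutator subgroup contains the
scalar $-1$, so $\Gamma_S$ has no genuine character. Thus $S$ does not
extend to a $(\g,K)$-module.
\end{remark}

\begin{thebibliography}{ABCD}

\bibitem[ATW]{ATW} F. Ambrosio, L. Topley and M. Westaway,
{\em Quantization of nilpotent coadjoint $GL_N$-orbit closures in
positive characteristics}, arXiv:2604.21597, 2026.

\bibitem[AJS]{AJS} H. H. Andersen, J. C. Jantzen and W. Soergel,
{\em Representations of quantum groups at a $p$th root of unity and of
semisimple groups in characteristic $p$: independence of $p$},
Ast\'erisque {\bf 220} (1994).

\bibitem[BR]{BR} R. Bezrukavnikov and S. Riche,
{\em Hecke action on the principal block of a semisimple algebraic
group}, Compos. Math. {\bf 158} (2022), 953--1019.

\bibitem[CPS]{CPS} E. Cline, B. Parshall and L. Scott,
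{\em A Mackey imprimitivity theory for algebraic groups},
Math. Z. {\bf 182} (1983), 447--471.

\bibitem[CGP]{CGP} B. Conrad, O. Gabber and G. Prasad,
{\em Pseudo-reductive groups}, second edition, Cambridge University
Press, 2015.

\bibitem[FP]{FP} E. Friedlander and B. Parshall,
{\em Modular representation theory of Lie algebras},
Amer. J. Math. {\bf 110} (1988), 1055--1093.

\bibitem[GTW]{GTW} L. Groves, L. Topley and M. Westaway,
{\em Simple Harish-Chandra bimodules in positive characteristics},
arXiv:2609.14112, 2026.

\bibitem[J1]{Jan1} J. C. Jantzen,
{\em Representations of Lie algebras in prime characteristic}, in:
Representation theories and algebraic geometry (Montreal, 1997),
185--235, Kluwer, Dordrecht, 1998.

\bibitem[J2]{Jan2} J. C. Jantzen,
{\em Nilpotent orbits in representation theory}, in: Lie theory,
Progr. Math. {\bf 228}, 1--211, Birkh\"auser, Boston, 2004.

\bibitem[J3]{Jan3} J. C. Jantzen,
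{\em Representations of algebraic groups}, second edition,
Amer. Math. Soc., Providence, 2003.

\bibitem[KW]{KW2} V. Kac and B. Weisfeiler,
{\em Coadjoint action of a semi-simple algebraic group and the center
of the enveloping algebra in characteristic $p$},
Indag. Math. {\bf 38} (1976), 136--151.

\bibitem[Ke]{Ke} G. Kempf,
{\em Instability in invariant theory},
Ann. of Math. {\bf 108} (1978), 299--316.

\bibitem[La]{La} R. P. Langlands,
{\em On the classification of irreducible representations of real
algebraic groups}, in: Math. Surveys Monogr. {\bf 31}, 101--170,
Amer. Math. Soc., Providence, 1989.

\bibitem[Le]{Le} P. Levy,
{\em Involutions of reductive Lie algebras in positive characteristic},
Adv. Math. {\bf 210} (2007), 505--559.

\bibitem[Ri]{Ri} R. W. Richardson,
{\em On orbits of algebraic groups and Lie groups},
Bull. Austral. Math. Soc. {\bf 25} (1982), 1--28.

\bibitem[S1]{St1} R. Steinberg,
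{\em Endomorphisms of linear algebraic groups},
Mem. Amer. Math. Soc. {\bf 80} (1968).

\bibitem[S2]{St2} R. Steinberg,
{\em Torsion in reductive groups}, Adv. Math. {\bf 15} (1975), 63--92.

\bibitem[WK]{KW1} B. Weisfeiler and V. Kac,
{\em On irreducible representations of Lie $p$-algebras},
Funct. Anal. Appl. {\bf 5} (1971), 111--117.

\end{thebibliography}
\end{document}
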